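# Sign-Free Full-Band Path Integrals for Quasiparticles in Condensed Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Path integral simulations of charge carriers usually reduce the band structure to an effective mass, and restoring a realistic band generally produces negative weights. We construct an exact ring polymer that retains the whole band, including several orbitals per cell and hopping amplitudes of either sign. The environment can be any set of classical or quantum nuclei with bounded coupling to the carrier. The bonds of the polymer solve a nonlinear diffusion equation, and there is no Trotter error. Every polymer has nonnegative weight, except possibly the one without beads, whose weight does not depend on the environment. We prove that this weight is also positive when the coupling $\lambda$ is below a fixed fraction of a band energy scale $E$ and $\beta E\le\exp(c\sqrt{E/\lambda})$. The result covers every real band structure with a single nondegenerate minimum, as well as narrow bands in which the coupling exceeds the bandwidth. We illustrate it with a frustrated chain, and we use a two-valley band to show that the assumption of a single minimum cannot be dropped.

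---

Electrons, holes, and excitons in semiconductors move through environments that are disordered, anharmonic, and too large to treat by diagonalization. The classical isomorphism, which turns a quantum particle into a ring polymer, is well suited to this setting [1]. Remsing and Bates brought band structure into the isomorphism through the effective mass tensor, which makes the springs of the polymer anisotropic [2]. Quasiparticle path integrals have since been applied to excitons and biexcitons in polar lattices [3] and parameterized from first principles [4], but still with parabolic bands.

The obstacle to going further is the sign of the free propagator. It is positive for special dispersions, such as the relativistic one [5], but lattice path integrals need all hopping amplitudes to be negative [6]. Momentum-space diagrammatic Monte Carlo admits general bands [7], although it is built on harmonic phonons and its weights are not positive in general. Changes of basis and regroupings of terms can ease or cure sign problems in particular models [8].

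In this work, we derive a full-band ring polymer and prove that all of its weights are nonnegative for two broad classes of bands, down to exponentially low temperatures. The construction borrows the trial propagator of Green's function Monte Carlo [9], the shifted interaction expansion of continuous-time methods [10], and the loop expansion of a determinant [11]. The new elements are a nonlinear equation for the trial propagator, which moves the entire sign problem into one number, and a proof that this number is positive.

We describe the carrier in a basis of localized orbitals, with cells labeled by $x\in\mathbb Z^d$, and set $\hbar=1$. The band structure is given by a real, symmetric, translation-invariant hopping matrix $T$ whose entries decay exponentially with distance. A nuclear path in imaginary time produces a real, $\beta$-periodic matrix $V(t)$, which is constant when the nuclei are classical. In a periodic box of $M$ cells, the weight contributed by the carrier is the time-ordered trace

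$$
\mathcal Z=\operatorname{Tr}\,\mathsf T\exp\Big\{-\int_0^\beta [T+V(t)]\,dt\Big\},\qquad |V(t)|\le\lambda b. \tag{1}
$$

Absolute values and inequalities of matrices are taken entry by entry throughout. The fixed matrix $b\ge0$ is symmetric, translation invariant, and of finite range. It is the identity for a local potential, and off-diagonal entries allow the nuclei to modulate the hopping. Nothing else is assumed about $V$. The full partition function is the integral of $\mathcal Z$ over nuclear paths with their usual positive weights.

The bonds of our polymer are defined on the infinite lattice by

$$
\partial_tN=-TN-\lambda b\,|N|,\qquad N(0)=1. \tag{2}
$$

The right side is Lipschitz continuous in $N$, so the solution exists for all $t$ and is unique. It is translation invariant and does not involve $V$, so it can be tabulated once. We write $N=N_+-N_-$ with $N_\pm=\max(\pm N,0)$, and in the box we sum $N_+$ and $N_-$ separately over periodic images. A bond from time $s$ to time $t>s$ is given the weight

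$$
Q(t,s)=[\lambda b-V(t)]\,N_+(t-s)+[\lambda b+V(t)]\,N_-(t-s)\ \ge 0. \tag{3}
$$

To relate $Q$ to $\mathcal Z$, consider kernels $F(t,s)$ defined for $t>s$ and unchanged when both times are shifted by $\beta$. Their product is $(F\circ G)(t,s)=\int_s^tF(t,r)G(r,s)\,dr$, with unit element $1$. By periodicity, the functional $\operatorname{tr}F=\int_0^\beta\operatorname{Tr}F(s+\beta,s)\,ds$ is cyclic. The sum over ring polymers with bond weight $F$ is

$$
\ell[F]=\sum_{P\ge1}\frac{\operatorname{tr}F^{\circ P}}{P}
=\sum_{P\ge1}\int_{0<t_1<\dots<t_P<\beta}\operatorname{Tr}\big[F(t_1+\beta,t_P)\cdots F(t_2,t_1)\big]\,dt_1\cdots dt_P. \tag{4}
$$

This series and that of $(1-F)^{-1}$ converge for bounded kernels, because ordered time integrals supply factorial denominators.

Now let $K(t)=e^{-t(T+\lambda b)}$, $U=\lambda b-V$, and $R=2\lambda bN_-$, and write $UK$ for the kernel $U(t)K(t-s)$. The Dyson series of Eq. (1) in powers of $U$ is $\mathcal Z=\operatorname{Tr}K(\beta)+\ell[UK]$. Equation (2) reads $\partial_tN=-(T+\lambda b)N-R$, so that $N=K\circ(1-R)$. Since $Q=R+UN$, we obtain the factorization

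$$
1-Q=(1-UK)\circ(1-R). \tag{5}
$$

Replace $U$ by $gU$ and call the resulting bond weight $Q_g$. Cyclicity and Eq. (5) give

$$
\frac{d}{dg}\ell[Q_g]=\operatorname{tr}\big[UK\circ(1-R)\circ(1-Q_g)^{-1}\big]
=\operatorname{tr}\big[UK\circ(1-gUK)^{-1}\big]=\frac{d}{dg}\ell[gUK].
$$

Integration from $g=0$ to $1$ yields $\ell[Q]=\ell[R]+\ell[UK]$, and therefore

$$
\mathcal Z=\mathcal Z_\varnothing+\ell[Q],\qquad \mathcal Z_\varnothing=\operatorname{Tr}K(\beta)-\ell[R]. \tag{6}
$$

Equation (6) is exact for every real band, coupling, and temperature. Every polymer in $\ell[Q]$ has nonnegative weight. The remaining term, $\mathcal Z_\varnothing$, is the weight of the polymer without beads, and it is independent of $V$. If this one number is nonnegative, the representation is free of signs for all nuclear paths at once.

The result is most transparent for one orbital per cell and a local potential. A polymer with beads at $(x_i,t_i)$ then has weight $e^{-\beta\mathcal H_P}$, where

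$$
\beta\mathcal H_P=-\sum_{i=1}^P\Big\{\ln\big|N(t_i-t_{i-1},x_i-x_{i-1})\big|+\ln\big[\lambda-\sigma_iV(x_i,t_i)\big]\Big\} \tag{7}
$$

and $\sigma_i$ is the sign of $N$ on the $i$th bond. Thus a negative bond reverses the potential felt by the next bead and leaves the weight positive. Densities, correlation functions, and forces on the nuclei follow by differentiating Eq. (7) with respect to $V$. For a parabolic band in the continuum, $K$ is a positive Gaussian, so $N=K$ and $R=0$. The first term of Eq. (7) then reduces, up to terms independent of position, to $\Delta x\cdot\mathbf m\cdot\Delta x/2\Delta t$, which is the anisotropic spring of Ref. [2].

It remains to determine the sign of $\mathcal Z_\varnothing$. We treat two classes of bands.

(i) *A band with a simple edge.* The lowest eigenvalue of the Bloch matrix of $T$ has a single global minimum, at which it is nondegenerate and has a positive definite mass tensor. Because $T$ is real, the minimum is at a time-reversal-invariant momentum. Changing the signs of orbitals moves it to $k=0$, and a real rotation within the cell makes all components of its eigenvector positive. We work in this basis. Here $E$ is any fixed energy unit, such as the bandwidth.

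(ii) *A narrow band.* There is one orbital per cell, $b=1$, and $T(0)=0$. The nearest-neighbor amplitudes lie between $-\eta E$ and $-a\eta E$ for a fixed $0<a\le1$. All other amplitudes have arbitrary signs and obey $|T(x)|\le E\eta^{|x|_1}$, where $|x|_1=\sum_j|x_j|$. The bandwidth is of order $\eta E$.

In class (ii) we let a bond record how many unit steps it takes in each of the $2d$ directions, counting each hop by its shortest route. Equation (2) is then solved on the nonnegative orthant of $\mathbb Z^{2d}$. We sum $N_\pm$ over step counts with the same displacement, just as we sum over periodic images, which leaves the derivation of Eq. (6) unchanged.

Our main result is the following.

> **Theorem.** There is a constant $c>0$ such that $\mathcal Z_\varnothing\ge\frac12\operatorname{Tr}K(\beta)>0$ in every periodic box whenever
> $$
> 0<\lambda\le cE,\qquad \beta E\le\exp\big(c\sqrt{E/\lambda}\big). \tag{8}
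> $$
> In class (i), $c$ depends only on $T/E$ and $b$. In class (ii), $c$ depends only on $d$ and $a$, and we also require $\eta\le c$. Under these conditions, Eq. (6) is an exact classical isomorphism with no negative weights, for every $V(t)$ allowed by Eq. (1).

The proof shows that negative bonds must be fast, and that fast bonds are exponentially rare. We set $E=1$ and let $C$ and $c$ denote positive constants that may change from line to line. They never depend on $\lambda$, $\eta$, $\beta$, $V$, or the box. The bond lattice has dimension $D=d$ or $2d$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the sum and the maximum of absolute entries over displacements and orbitals.

We begin with the free propagator, using the Fourier methods of local limit theorems for signed sequences [12] together with exponential tilting. For a real vector $\kappa$, define

$$
F^\kappa(t,x)=e^{\kappa\cdot x-t\Lambda(\kappa)}F(t,x),
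$$

where the growth rate $\Lambda$ is specified below. We need constants $\rho_0,\gamma_0>0$ and $t_0\ge1$ with the following property. For every $t\ge t_0$ and every point of the bond lattice with $|x|\le\rho_0t$, there are a tilt $\kappa$ and numbers $0<w_j\le1$ such that

$$
K^\kappa(t,x)\ge c\,\phi(t),\qquad \phi(s)=\prod_j(1+w_js)^{-1/2}, \tag{9}
$$

and, for all $s\ge0$, all $|\kappa'-\kappa|\le2\gamma_0$, and all real vectors $\xi$,

$$
\|K^{\kappa'}(s)\|_\infty\le C\phi(s),\qquad \xi\cdot\Lambda''(\kappa')\,\xi\le C\sum_jw_j\xi_j^2. \tag{10}
$$

In class (i), let $h(k)$ be the Bloch matrix of $T+\lambda b$. Let $\varepsilon(k)$ be its lowest eigenvalue and $\Pi(k)$ the corresponding projector. Since $\varepsilon$ is even, the assumptions on the edge persist uniformly for small $\lambda$. A shift of energy multiplies all terms of Eq. (6) by the same positive factor, so we take $\varepsilon(0)=0$.

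Both $\varepsilon$ and $\Pi$ are analytic near zero, and we set $\Lambda(\kappa)=-\varepsilon(i\kappa)$. This function is real because $h(i\kappa)$ is a real matrix, and $\Lambda''(0)$ is the inverse mass tensor. The Fourier transform of $K^\kappa(s)$ is $e^{-s[h(k+i\kappa)+\Lambda(\kappa)]}$. For small $k$ and $\kappa$, it equals

$$
\Pi(k+i\kappa)\exp\Big\{-s\Big[ik\cdot\nabla\Lambda(\kappa)+\tfrac12k\cdot\Lambda''(\kappa)k+O(|k|^3)\Big]\Big\}+O(e^{-cs}).
$$

For the remaining $k$ it is $O(e^{-cs})$, because the Hermitian part of $h(k+i\kappa)+\Lambda(\kappa)$ is then at least $c$ when $\kappa$ is small enough. Integrating over $k$ gives Eq. (10) with $w_j=1$.

For small $\rho_0$, we can solve $\nabla\Lambda(\kappa)=x/t$ with $\kappa$ small. The linear phase then cancels in the inverse transform, and Laplace's method gives

$$
K^\kappa(t,x)=(2\pi t)^{-d/2}\,[\det\Lambda''(\kappa)]^{-1/2}\big[\Pi(i\kappa)+O(t^{-1/2})\big].
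$$

All entries of $\Pi(0)$ are positive, so Eq. (9) follows for large $t_0$.

In class (ii), $x$ denotes the vector of step counts. We divide $N$ and $K$ by $\eta^{|x|_1}$, which preserves signs and sets $\eta=1$ in Eq. (2). The generating function of $K(s)$ becomes $e^{s[f(y)-\lambda]}$, where

$$
f(y)=\sum_ja_jy_j+\sum_{|\nu|_1\ge2}c_\nu y^\nu,\qquad a\le a_j\le1,\quad |c_\nu|\le1.
$$

We set $y_j=e^{\kappa_j}$, $\Lambda=f(y)-\lambda$, and $w_j=y_j$. Step counts never decrease, so any direction with $x_j=0$ can be deleted from the problem, and $N(t,0)=e^{-\lambda t}$ is positive. In the remaining directions $u_j=\partial\Lambda/\partial\kappa_j=y_j[a_j+O(|y|)]$. Hence $u=x/t$ has a small solution $y$ when $\rho_0$ is small, and $ty_j$ is comparable to $x_j\ge1$.

The inequalities $|e^{i\theta}-1-i\theta|\le\theta^2/2$ and $(\nu\cdot k)^2\le|\nu|_1\sum_j\nu_jk_j^2$ give

$$
f(ye^{ik})-f(y)=\sum_ju_j(e^{ik_j}-1)+O\Big(|y|\sum_jy_jk_j^2\Big),
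$$

where the product $ye^{ik}$ is taken componentwise. For small $y$, the real part is at most $-c\sum_jy_jk_j^2$ on the whole Brillouin zone. Integrating over $k$ gives the first bound in Eq. (10), and differentiating the series for $f$ gives the second. In $K^\kappa(t,x)$, the leading term produces the product of Poisson probabilities $\prod_jx_j^{x_j}e^{-x_j}/x_j!\ge c\phi(t)$. The correction is at most

$$
C|y|\int dk\ t\sum_jy_jk_j^2\,\exp\Big(-ct\sum_jy_jk_j^2\Big)\le C|y|\,\phi(t).
$$

This proves Eq. (9) for small $\rho_0$.

In both classes, Eq. (10) also controls the total weight of the tilted propagator. Let $u=\nabla\Lambda(\kappa')$. Apply Eq. (10) at $\kappa'+\xi$, where $|\xi_j|=\gamma_0[D(1+w_js)]^{-1/2}$ and $\xi_j$ has the sign of $z_j-su_j$. Undoing the additional tilt gives

$$
|K^{\kappa'}(s,z)|\le C\phi(s)\exp\Big(-c\sum_j\frac{|z_j-su_j|}{\sqrt{1+w_js}}\Big).
$$

Summing over $z$, we find

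$$
\|K^{\kappa'}(s)\|_1\le C\qquad\text{for }|\kappa'-\kappa|\le\gamma_0. \tag{11}
$$

We turn next to the nonlinear equation. Its solution cannot be compared directly with $K$, because a naive estimate loses a factor $e^{C\lambda t}$. Instead we prove positivity in a cone that narrows slowly with time:

$$
N(t,x)\ge0\quad\text{for}\quad |x|\le\rho(t)\,t,\qquad \rho(t)=\rho_0-\alpha\sqrt\lambda\,\ln t,\qquad t_0\le t\le t_*. \tag{12}
$$

Here $\alpha$ is a large constant and $t_*=\exp[\rho_0/(2\alpha\sqrt\lambda)]$, so that $\rho(t)\ge\rho_0/2$.

Let $\chi(s)$ multiply an entry by one if that entry of $N(s)$ is negative, and by zero otherwise. Then $R=-2\lambda b\chi N$, and iterating $N=K\circ(1-R)$ gives

$$
N(t)=K(t)+\sum_{p\ge1}\int_{0<s_1<\dots<s_p<t}K(t-s_p)\,2\lambda b\chi(s_p)\cdots2\lambda b\chi(s_1)\,K(s_1)\,ds_1\cdots ds_p. \tag{13}
$$

Each vertex therefore sits at a point where $N$ is negative. We argue by induction in steps of length $t_0$. Assume Eq. (12) at all times in $[t_0,t-t_0]$, an interval that is empty when $t<2t_0$. Fix $x$ with $|x|\le\rho(t)t$, and take $\kappa$ from Eq. (9).

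In each term of Eq. (13), single out the vertex whose time $s$ maximizes $\mu=\min(s,t-s)$, and call its position $z$. The other vertices lie within $\mu$ of the two ends of the time interval, so their ordered times occupy a volume at most $(2\mu)^{p-1}/(p-1)!$. One of the $p+1$ free propagators lasts at least $t/(p+1)$. We bound that propagator with Eq. (10), using $\phi(t/(p+1))\le(p+1)^{D/2}\phi(t)$, and the others with Eq. (11). At fixed vertex times, the absolute sum over positions in the tilted term is then at most $C\phi(t)(C\lambda)^p$.

This bound improves when $\mu\ge t_0$, because the induction hypothesis forces $|z|>\rho(s)s$. Put $m=s(t-s)/t\ge\mu/2$. Since $\ln(t/s)\ge1-s/t$,

$$
|z-sx/t|\ge s\,[\rho(s)-\rho(t)]\ge\alpha\sqrt\lambda\,m.
$$

Thus one of the $2D$ signed coordinate vectors $e$ satisfies $e\cdot(z-sx/t)\ge\delta m$, with $\delta=\alpha\sqrt{\lambda/D}$. For any $\gamma>0$, we may therefore replace $\chi$ at this vertex by the larger quantity

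$$
\sum_e\exp\{\gamma e\cdot(z-sx/t)-\gamma\delta m\}.
$$

The factor involving $z$ changes the tilt to $\kappa_1=\kappa+\gamma e(1-s/t)$ before the vertex and to $\kappa_2=\kappa-\gamma es/t$ after it. Renormalizing the propagators costs a factor

$$
\exp\{s\Lambda(\kappa_1)+(t-s)\Lambda(\kappa_2)-t\Lambda(\kappa)\}\le e^{C\gamma^2m},
$$

because the terms linear in $\gamma$ cancel. We choose $\gamma=\delta/2C$, which is less than $\gamma_0$ for small $\lambda$, so Eqs. (10) and (11) still apply. The net gain is a factor of at most $2D\,e^{-c\alpha^2\lambda\mu}$.

Summing over $p$ and integrating over $s$ now gives

$$
|N^\kappa(t,x)-K^\kappa(t,x)|\le C\phi(t)\,\lambda\int_0^{t/2}e^{C\lambda\mu}\big[\mathbf 1_{\mu<t_0}+e^{-c\alpha^2\lambda\mu}\big]\,d\mu
\le C\phi(t)\,(\lambda+\alpha^{-2}), \tag{14}
$$

where the constants do not depend on $\alpha$. Taking first $\alpha$ large and then $\lambda$ small makes this less than half the lower bound in Eq. (9). Hence $N(t,x)>0$, which completes the induction.

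Equation (12) confines negative bonds with $t_0\le t\le t_*$ to the region $|x|>\rho_0t/2$. In class (i), Eqs. (11) and (13) give $\|N^\kappa(t)\|_1\le Ce^{C\lambda t}$ for $|\kappa|\le\gamma_0$. Tilting by $\gamma e$ in each coordinate direction yields

$$
\|N_-(t)\|_1\le C\exp\Big\{t\Big[-\frac{\gamma\rho_0}{2\sqrt d}+C\gamma^2+C\lambda\Big]\Big\},
$$

which decays exponentially for a small fixed $\gamma$ and small $\lambda$. In class (ii), Gronwall's inequality for the rescaled Eq. (2) gives $\sum_x2^{-|x|_1}|N(t,x)|\le e^{Ct}$. Restoring the factors of $\eta$, we have $\|N_-(t)\|_1\le(2\eta)^{\rho_0t/2}e^{Ct}\le e^{-t}$ for small $\eta$. Times $t<t_0$ only change the prefactor. In both classes, therefore, $\|R(t)\|_1\le C\lambda e^{-ct}$ for $t\le t_*$.

No bond lasts longer than $\beta$. For $\beta\le t_*$ and small $\lambda$, Eq. (4) thus gives

$$
0\le\ell[R]\le Me^{-c\beta}\big(e^{C\lambda\beta}-1\big)\le CM\lambda\beta\,e^{-c\beta/2}. \tag{15}
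$$

In class (i), the allowed momenta with all $|k_j|\le(1+\beta)^{-1/2}$ alone contribute at least $cM(1+\beta)^{-d/2}$ to $\operatorname{Tr}K(\beta)$. In class (ii), the spectrum of $T+\lambda$ is bounded by $C(\eta+\lambda)$, so $\operatorname{Tr}K(\beta)\ge Me^{-C(\eta+\lambda)\beta}$. When $\lambda$ and, in class (ii), $\eta$ are small, either bound exceeds twice the right side of Eq. (15) for all $\beta$. This proves the theorem. ∎

The same estimates show that the polymers are short. In class (i), the relation $N=K\circ(1-R)$ gives $\|N(t)\|_1\le C$ for $t\le t_*$. Hence $\ell[\mathrm eQ]\le Me^{C\lambda\beta}$, where $\mathrm e$ is Euler's number. Since $\langle \mathrm e^P\rangle\le1+\ell[\mathrm eQ]/\mathcal Z_\varnothing$, Jensen's inequality gives

$$
\langle P\rangle\le C(1+\lambda\beta)+\tfrac d2\ln(1+\beta E). \tag{16}
$$

Up to a logarithm, the number of beads is set by the coupling and not by the bandwidth.

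As a first illustration, consider a chain with nearest-neighbor hopping $-J$ and second-neighbor hopping $+J'$, where $0<J'<J/4$. Its dispersion is

$$
\varepsilon(k)=2J(1-\cos k)-2J'(1-\cos2k),
$$

and its inverse mass is $2(J-4J')$. The ordinary lattice path integral samples the chain with $J'$ reversed, whose band edge is lower by $4J'$. Its average sign therefore decays at the rate $4J'$ with increasing $\beta$, even for $V=0$.

Replacing this chain by a positive model with the same mass does not solve the problem. A staggered potential $v(-1)^x$ lowers the band edge by $v^2/\varepsilon(\pi)=v^2/4J$ to leading order. Any chain with amplitudes $-J_l\le0$ and the same mass has

$$
\varepsilon(\pi)=4\sum_{l\ \mathrm{odd}}J_l\le4\sum_ll^2J_l=4(J-4J').
$$

It overestimates the shift by a factor of at least $J/(J-4J')$, however small $v$ is. Thus the full band matters at leading order in an atomically rough environment, even at weak coupling.

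The frustrated chain belongs to class (i) for every $J'<J/4$, so Eq. (6) gives its exact free energy with positive weights throughout the range of Eq. (8). For small $J'/J$ it also belongs to class (ii), with $\eta=J'/J$ and $E=J^2/J'$. The coupling may then be as large as $cJ^2/J'$, which exceeds the bandwidth $4J$ by an arbitrarily large factor as $J'/J\to0$. This is the regime relevant to the self-trapping of heavy carriers. The theorem also applies to an electron and a hole whose bands both belong to class (i). Without electron–hole exchange, the pair is a single particle on $\mathbb Z^{2d}$, and its screened attraction is part of $V$.

Our second illustration shows why class (i) is restricted to one valley. Take a band with one orbital per cell and exactly two minima, at $\pm\mathbf K$, where neither $2\mathbf K$ nor $4\mathbf K$ is a reciprocal lattice vector. This is the valley structure of monolayer MoS$_2$. Put the minima at zero energy, fix a box in which $\pm\mathbf K$ are allowed momenta, and apply the sliding wave

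$$
V(x,t)=\lambda\cos(2\mathbf K\cdot x-2\pi t/\beta).
$$

Let $\beta\to\infty$ at fixed $\theta=\beta\lambda$. The $p$th term of the Dyson series in $V$ is bounded by $M\theta^p/p!$, and each free propagator converges to the projector onto the two minima. By dominated convergence,

$$
\mathcal Z\to\operatorname{Tr}\,\mathsf T\exp\Big\{-\frac\theta2\int_0^1(\sigma_x\cos2\pi s+\sigma_y\sin2\pi s)\,ds\Big\},
$$

where $\sigma_x$, $\sigma_y$, and $\sigma_z$ are Pauli matrices in the valley index. In the rotating frame, the ordered exponential equals $e^{-i\pi\sigma_z}e^{i\pi\sigma_z-\theta\sigma_x/2}$, so

$$
\mathcal Z\to-2\cosh\sqrt{\theta^2/4-\pi^2}. \tag{17}
$$

The minus sign is a Berry phase. For every sufficiently small $\lambda$, the weight $\mathcal Z$ is itself negative at $\beta=2\pi/\lambda$. No expansion at fixed nuclear path can then have only nonnegative terms, so the theorem has no analog for such bands with general quantum nuclei.

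In this Communication, we have extended the effective mass ring polymer to an exact, positive representation of the full band structure. It allows frustrated hopping, several orbitals, and anharmonic quantum environments, at temperatures exponentially small in $\sqrt{E/\lambda}$.

Several limits should be kept in view. We have performed no simulations, have not evaluated the constant $c$ for any material, and make no claim about mixing times. The coupling must be bounded, and degenerate band edges and complex hopping are not covered. For several carriers, Eq. (2) must be tabulated in their joint configuration space.

Outside the range of Eq. (8), Eq. (6) remains exact, and positivity can be tested in advance by computing $\mathcal Z_\varnothing$ from the band alone. The narrowing cone in Eq. (12) resembles the logarithmic acceleration of classical minimizing paths in bounded time-dependent potentials [13]. This suggests that the temperature limit may be intrinsic for quantum nuclei, but we have not proved that it is.

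---

[1] D. Chandler and P. G. Wolynes, J. Chem. Phys. **74**, 4078 (1981); M. Parrinello and A. Rahman, J. Chem. Phys. **80**, 860 (1984).

[2] R. C. Remsing and J. E. Bates, J. Chem. Phys. **153**, 121104 (2020); arXiv:2007.00599.

[3] Y. Park and D. T. Limmer, arXiv:2205.11780; arXiv:2307.06837.

[4] R. Rana, E. R. Heller, A. M. Alvertis, J. B. Neaton, and D. T. Limmer, arXiv:2603.22575.

[5] P. Jizba and H. Kleinert, arXiv:1007.3922.

[6] P. Kornilovitch, "Path integrals in the physics of lattice polarons," arXiv:cond-mat/0702065, Sec. 5.2.

[7] E. A. Burovski, A. S. Mishchenko, N. V. Prokof'ev, and B. V. Svistunov, Phys. Rev. Lett. **87**, 186402 (2001); Y. Luo, J. Park, and M. Bernardi, "First-principles diagrammatic Monte Carlo for electron–phonon interactions and polaron," Nat. Phys. (2025).

[8] M. Marvian, D. A. Lidar, and I. Hen, arXiv:1802.03408; I. Hen, arXiv:1811.03027; D. Hangleiter, I. Roth, D. Nagaj, and J. Eisert, arXiv:1906.02309.

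[9] M. H. Kalos, D. Levesque, and L. Verlet, Phys. Rev. A **9**, 2178 (1974); D. M. Ceperley, J. Comput. Phys. **51**, 404 (1983).

[10] N. V. Prokof'ev, B. V. Svistunov, and I. S. Tupitsyn, JETP **87**, 310 (1998); A. N. Rubtsov, V. V. Savkin, and A. I. Lichtenstein, Phys. Rev. B **72**, 035122 (2005).

[11] D. Brydges, J. Fröhlich, and T. Spencer, Commun. Math. Phys. **83**, 123 (1982).

[12] P. Diaconis and L. Saloff-Coste, arXiv:1205.6490; J.-F. Coulombel and G. Faye, C. R. Math. **362**, 1801 (2024).

[13] K. Khanin, D. Khmelev, and A. Sobolevskii, arXiv:math/0312395.
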